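\documentclass[12pt,twoside]{article}
\usepackage{amssymb,latexsym,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\bAut}{\text{\bf Aut}}
\newcommand{\Aut}{\operatorname{Aut}}
\begin{document}
\title{\bf A short proof of the $R$-triviality of $F_4$\\ for first Tits constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
\it Let $A$ be an Albert algebra given by the first Tits construction over a field $k$ of any characteristic. We give a short proof of Thakur's theorem that $\bAut(A)$ is $R$-trivial. When $A$ is a division algebra, every automorphism is a quotient of two automorphisms given by one explicit formula. The parameters in this formula are joined to the identity by solving linear equations over $k(t)$.
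\end{abstract}

\section{\bf Introduction}
This note gives a short proof that the group $\bAut(A)$, of type $F_4$, is $R$-trivial when the Albert algebra $A$ is a first Tits construction. The theorem is due to Thakur (\cite{Th-2}) in arbitrary characteristic and, independently, to Alsaody, Chernousov and Pianzola (\cite{ACP-1}) in characteristic other than $2$ and $3$.

The shortest earlier route that we know combines two theorems. One is the $R$-triviality of the structure group $\text{\bf Str}(A)$, of type $E_6$ (\cite{Th-1}). The other is the transitivity of this group on invertible elements over all extension fields, obtained from Springer forms in (\cite{PR}, Cor.~4.9) and from Gille's norm principle in (\cite{ACP-1}). The proofs in (\cite{Th-2}, \cite{Th-3}) use instead the $R$-triviality of stabilizers of $9$-dimensional subalgebras, Skolem--Noether theorems for Albert algebras, isomorphisms of \'etale Tits processes and the invariants mod $2$.

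We need none of these results. Apart from textbook facts on algebras and algebraic groups, we use the description of the subalgebras of $A$ and the rationality of groups of rank $2$, on which the earlier proofs also rest. What replaces the rest is the following observation. Let $(B,\sigma)$ be a division algebra of degree $3$ with unitary involution, and let $L$ be a cubic field of symmetric elements. The condition $b\sigma(b)\in L$ consists of six quadratic equations in $b$, all vanishing on the $6$-dimensional centralizer of $L$. Projection from this subspace makes them linear, and so any two nonzero solutions are joined by a chain of rational curves (Lemma \ref{paths}). These curves lift to $\bAut(A)$ by an explicit formula. We have not found this argument in the literature.

Several other ideas are borrowed. The plan of Theorem \ref{two} is Thakur's (\cite{Th-1}, \cite{Th-2}): bring a cyclic cubic subfield back to itself inside a $9$-dimensional subalgebra, twist by a Galois automorphism, and use a fixed vector to find an invariant subalgebra. The norm similarities of Section 4, and the device of correcting one by another so as to fix $1$, are taken from the same papers. Lemma \ref{sn} is a form of the weak Skolem--Noether property (\cite{GP}; \cite{ACP-2}, \S 5). Lemma \ref{lift} is a version with a parameter of the known computation of reduced norms of unitary elements, which goes back to Yanchevskii and Merkurjev (\cite{Y}, \cite{Me}). We prove all of these in the form needed.

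\section{\bf Preliminaries}
The field $k$ has arbitrary characteristic. General references are (\cite{GPR}), (\cite{P}) and (\cite{KMRT}).

\vskip1mm\noindent
{\bf Tits constructions :} Let $D$ be a central simple $k$-algebra of degree $3$ and $\lambda\in k^\times$. The first construction $J(D,\lambda)$ is the space $D\oplus D\oplus D$ with identity $(1,0,0)$ and norm
\begin{equation}\label{first}
N(x,y,z)=N_D(x)+\lambda N_D(y)+\lambda^{-1}N_D(z)-T_D(xyz).
\end{equation}
Let $B$ be an Azumaya algebra of degree $3$ over a quadratic \'etale $k$-algebra $K$. Let $\sigma$ be an involution of $B$ inducing the conjugation $\kappa\mapsto\overline\kappa$ of $K$, and write $(B,\sigma)_+$ for the Jordan algebra of its symmetric elements. Given $u\in(B,\sigma)_+$ and $\mu\in K^\times$ with $N_B(u)=\mu\overline\mu$, the second construction $J(B,\sigma,u,\mu)$ is the space $(B,\sigma)_+\oplus B$ with identity $(1,0)$ and
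\begin{align}
N(a,x)&=N_B(a)+T_K(\mu N_B(x))-T_B(axu\sigma(x)),\label{second}\\
(a,x)^\#&=(a^\#-xu\sigma(x),\ \overline\mu\,\sigma(x)^\#u^{-1}-ax).\label{adj}
\end{align}
Its two summands are orthogonal for the trace form. In an associative algebra of degree $3$ we have $x^\#=N(x)x^{-1}$ for invertible $x$.

The trace form and the adjoint of an Albert algebra $A$ are determined by $N$ and $1$. Hence \emph{a linear bijection of $A$ preserving $N$ and $1$ is an automorphism}. The algebraic group $\bAut(A)$ is connected and simple of type $F_4$, and $\Aut(A)$ denotes its group of $k$-points.

\vskip1mm\noindent
{\bf Subalgebras :} We use three standard facts.
\begin{enumerate}
\item[(F1)] $J(D,\lambda)$ is either split or a division algebra (\cite{GPR}, Cor.~46.12; \cite{PR}, Cor.~4.2). In the second case $D$ is a division algebra, so $k$ is infinite and, by Wedderburn's theorem, $D$ contains a cyclic cubic extension of $k$ (\cite{KMRT}, \S 19).
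\item[(F2)] In an Albert division algebra $A$, a separable cubic subfield and an element outside it generate a $9$-dimensional subalgebra $S=(B,\sigma)_+$. Here either $K$ is a field and $B$ is a division algebra, or $K=k\times k$ and $B=\Delta\times\Delta^{\rm op}$, with $\Delta$ a division algebra and $\sigma$ the switch. This follows from the classification of cubic Jordan division algebras, since two elements generate a subalgebra of dimension at most $9$ (\cite{GPR}, \S\S 33, 46; \cite{P}, \S 12).
\item[(F3)] For such an $S$, the inclusion $S\subset A$ extends to an isomorphism $J(B,\sigma,u,\mu)\cong A$ for some $u,\mu$ (\cite{McC}, Thms.~8, 9; \cite{GPR-2}, Thm.~A4.4).
\end{enumerate}
For each such $S$ we fix an identification as in (F3) and put $\tau=\operatorname{Int}(u)\circ\sigma$. Thus $q\tau(q)=1$ means $qu\sigma(q)=u$.

\vskip1mm\noindent
{\bf $R$-equivalence and $R$-triviality :} A \emph{path} in a $k$-variety $X$ is a rational map $\mathbb A^1_k\dashrightarrow X$ regular at $0$ and $1$. It \emph{joins} its values at these two points. Points of $X(k)$ are \emph{$R$-equivalent} if a chain of paths joins them. For an algebraic group $G$, the class of $1$ is a normal subgroup $RG(k)$. The group $G$ is \emph{$R$-trivial} if $RG(k')=G(k')$ for every field extension $k'/k$. We need one more fact.
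\begin{enumerate}
\item[(F4)] Over an infinite field, a connected reductive group of rank $2$ is rational, hence $R$-trivial. Indeed, its variety of maximal tori is rational (\cite{SGA}, Exp.~XIV, 6.1), and so is every torus of dimension $2$ (\cite{V}, \S 4.9).
\end{enumerate}

\section{\bf Automorphisms of Albert algebras}
Until the end of the proof of Theorem \ref{two}, $A=J(D,\lambda)$ is a division algebra. We fix a cyclic cubic subfield $L$ of $D$, placed in the first summand of $A$, and a generator $\rho$ of $\operatorname{Gal}(L/k)$. The letter $S$ denotes a subalgebra generated by $L$ and an element outside $L$, and $B,K,\sigma,u,\mu,\tau$ are attached to $S$ as in Section 2. We have $B=S\otimes_kK$. The subalgebra $E=LK$ of $B$ has dimension $6$ over $k$, is the centralizer of $L$, and satisfies $E\cap S=L$.

The three lemmas of this section are known (see \cite{Th-1}; \cite{KMRT}, 39.B).

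\begin{lemma}\label{fixed}
The fixed space of any $\psi\in\Aut(A)$ has dimension at least $3$.
\end{lemma}
\begin{proof}
Extend scalars to $\overline k$, so that $D=M_3(\overline k)$. By \eqref{first}, the maps
$$(x,y,z)\mapsto(axa^{-1},ayb^{-1},bza^{-1}),$$
with $a,b$ diagonal of determinant $1$, are automorphisms. They form a torus of dimension $4$, hence a maximal torus, and they fix the diagonal matrices in the first summand. The conjugates of a maximal torus are dense in $\bAut(A)$, and the condition $\operatorname{rank}(\psi-1)\le24$ is closed.
\end{proof}

\begin{lemma}\label{sn}
Let $\phi\in\Aut(A)$ satisfy $\phi(L)\subset S$. There is $b\in B^\times$ such that $c=b\sigma(b)$ lies in $L$ and $b\phi(l)\sigma(b)=c\rho(l)$ for all $l\in L$.
\end{lemma}
\begin{proof}
The maps $\phi,\rho:L\to B$ preserve powers, so they are embeddings of associative algebras. Extend them $K$-linearly to $E$. The Skolem--Noether theorem, applied to each factor if $K=k\times k$, gives $b\in B^\times$ with $b\phi(l)=\rho(l)b$. Applying $\sigma$ gives $\phi(l)\sigma(b)=\sigma(b)\rho(l)$. Hence
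$$\rho(l)c=b\phi(l)\sigma(b)=c\rho(l),$$
and $c\in E\cap S=L$.
\end{proof}

\begin{lemma}\label{stab}
{\rm(1)} Every automorphism of $S$ has the form $a\mapsto pap^{-1}$, with $p\in B^\times$ and $p\sigma(p)\in k^\times$.

{\rm(2)} Every automorphism of $A$ fixing $S$ pointwise has the form $(a,x)\mapsto(a,xq)$, with $q\tau(q)=1$ and $N_B(q)=1$.
\end{lemma}
\begin{proof}
(1) Suppose that $K$ is a field. The $K$-linear extension of the automorphism is a Jordan automorphism of the division algebra $B$. By Hua's theorem (\cite{H}), it is an automorphism or an anti-automorphism of $B$. The second is impossible, because $B$ has order $3$ in the Brauer group of $K$. So it is $\operatorname{Int}(p)$ for some $p$, and $p\sigma(p)\in k^\times$ because it commutes with $\sigma$. If $K=k\times k$, the same argument applied to $\Delta$ gives $\operatorname{Int}(p_1)$ with $p_1\in\Delta^\times$, and we take $p=(p_1,p_1^{-1})$.

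(2) The automorphism preserves $S^\perp$, so it is $(a,x)\mapsto(a,h(x))$ for some linear map $h$. By \eqref{adj}, $h(ax)=ah(x)$ for $a\in S$. Now $S$ generates $B$ as a $k$-algebra. Indeed, over $\overline k$ it is the diagonal of $M_3\times M_3^{\rm op}$, and $(e_{ij},e_{ij})(e_{jm},e_{jm})=(e_{im},0)$ for $i\ne m$. Hence $h(x)=xq$ with $q=h(1)$. Comparing $(0,q)^\#$ with the image of $(0,1)^\#$, we get $qu\sigma(q)=u$ and $\sigma(q)^\#u^{-1}=u^{-1}q$. Together these give $\sigma(q)^\#=\sigma(q)^{-1}$, that is, $N_B(q)=1$.
\end{proof}

\section{\bf Norm similarities and $R$-triviality}
We write down one norm similarity in each of the two coordinate systems on $A$. In $A=J(D,\lambda)$, for $c\in L^\times$, put
$$\chi_c(x,y,z)=(cx,\ yc,\ c^{-1}zc^\#).$$
This map multiplies each term of \eqref{first} by $N(c)$, and it acts on $L$ as multiplication by $c$. If $c\in k^\times$, it is the scalar $c$.

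Next consider the $k$-varieties
\begin{align*}
Y_S&=\{b\in B^\times\mid b\sigma(b)\in L\},\\
X_S&=\{(b,q)\in Y_S\times B^\times\mid q\tau(q)=1,\ N_B(q)=N_B(b)/\overline{N_B(b)}\,\}.
\end{align*}
In $A=J(B,\sigma,u,\mu)$, for $(b,q)\in X_S$, put
$$g_{b,q}(a,x)=(ba\sigma(b),\ \sigma(b)^\#xq).$$
Let $\nu=N_B(b)$ and $c=b\sigma(b)$, so that $N(c)=\nu\overline\nu$. We have
$$N_B(\sigma(b)^\#q)=\overline\nu^{\,2}\cdot\nu/\overline\nu=\nu\overline\nu,\qquad \sigma(b)\sigma(b)^\#=\overline\nu,\qquad b^\#b=\nu,\qquad qu\sigma(q)=u.$$
So $g_{b,q}$ multiplies each term of \eqref{second} by $N(c)$. It also sends $1$ to $c$. Therefore
$$\theta_S(b,q):=\chi_{b\sigma(b)}^{-1}\circ g_{b,q}$$
preserves $N$ and $1$. The same computation holds after any extension of scalars, and we obtain a morphism
$$\theta_S:X_S\longrightarrow\bAut(A),\qquad \theta_S(1,1)=1 .$$

We shall show that $X_S(k)$ is a single $R$-equivalence class. The next two lemmas both rest on the following remark.
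\begin{enumerate}
\item[$(*)$] A homogeneous linear system over $k(t)$ with more unknowns than equations has a solution whose coordinates are coprime polynomials. This solution is nonzero at $t=0$ and at $t=1$.
\end{enumerate}

\begin{lemma}\label{paths}
If $K$ is a field, every $b\in Y_S(k)$ is $R$-equivalent to $1$ in $Y_S$.
\end{lemma}
\begin{proof}
Consider the quadratic map $Q:B\to S/L$ and its polar form:
$$Q(y)=y\sigma(y)+L,\qquad Q(e,y)=e\sigma(y)+y\sigma(e)+L .$$
Then $Q$ vanishes on $E$, and $\dim_kE=\dim_kS/L=6$. Since $B$ is a division algebra, any $b(t)\in B[t]$ with $Q(b(t))=0$, $b(0)\neq0$ and $b(1)\ne0$ is a path in $Y_S$.

Call $y\in B$ \emph{degenerate} if $Q(e,y)=0$ for some nonzero $e\in E$. If $b$ is degenerate, the path $(1-t)e+tb$ joins $e$ to $b$, and the path $(1-t)+te$ joins $1$ to $e$. It remains to join a nondegenerate $b$ to a degenerate point.

Choose $y_0\in S\setminus L$ and $\kappa\in K^\times$ with $\kappa+\overline\kappa=0$. Then $y_0\notin E$ and $Q(\kappa,y_0)=0$. Put $y(t)=(1-t)y_0+tb$. The equation
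\begin{equation}\label{linear}
Q(e,y(t))+\alpha\,Q(y(t))=0,\qquad e\in E\otimes k(t),\quad \alpha\in k(t),
\end{equation}
is a system of six linear equations in seven unknowns. Let $(e(t),\alpha(t))$ be a solution as in $(*)$, and put
$$b(t)=e(t)+\alpha(t)y(t).$$
Then $Q(b(t))$ is $\alpha(t)$ times the left side of \eqref{linear}, so it is zero.

At $t=1$, equation \eqref{linear} reads $Q(e(1),b)=0$. Hence $e(1)=0$ and $\alpha(1)\neq0$. After scaling the solution, $\alpha(1)=1$ and $b(1)=b$. At $t=0$, the element $b(0)=e(0)+\alpha(0)y_0$ is nonzero because $y_0\notin E$. It is degenerate because $Q(\kappa,e(0))=Q(\kappa,y_0)=0$.
\end{proof}

\begin{lemma}\label{lift}
If $K$ is a field, every path $b(t)$ in $Y_S$ lifts to a path $(b(t),q(t))$ in $X_S$.
\end{lemma}
\begin{proof}
The space $W=K+(B,\tau)_+$ has dimension $10$ over $k$. Each $n\in W$ commutes with $\tau(n)$, since $n-\tau(n)\in K$. The condition that $s=b(t)^{-1}n$ be $\tau$-symmetric imposes nine linear equations on $n\in W\otimes k(t)$. Let $n=n(t)$ be a solution as in $(*)$.

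The elements $n(0)$ and $n(1)$ of $B$ are nonzero, hence invertible. So $q(t)=n\,\tau(n)^{-1}$ is regular at $0$ and $1$, and it satisfies $q\tau(q)=1$. Finally $N_B(s)\in k(t)^\times$, so
$$N_B(q)=N_B(n)/\overline{N_B(n)}=N_B(b)/\overline{N_B(b)}.\qedhere$$
\end{proof}

\begin{proposition}\label{key}
The projection $X_S(k)\to Y_S(k)$ is onto, and any two points of $X_S(k)$ are $R$-equivalent. In particular, $\theta_S(X_S(k))\subset R\bAut(A)(k)$.
\end{proposition}
\begin{proof}
Suppose that $K$ is a field. Lemma \ref{lift}, applied to constant paths, gives surjectivity. The fibre over a point of $Y_S(k)$ is therefore a coset of the rank $2$ group $\text{\bf SU}(B,\tau)$ containing a $k$-point. By (F4), all $k$-points of one fibre are $R$-equivalent. Lemmas \ref{paths} and \ref{lift} then connect every fibre to the fibre over $1$.

If $K=k\times k$, write $b=(b_1,b_2)$ and $q=(q_1,q_2)$. The equation $q\tau(q)=1$ determines $q_2$ from $q_1$. The other conditions are $b_1b_2\in L$ and $N_\Delta(q_1)=N_\Delta(b_1)/N_\Delta(b_2)$. So the projection is onto, and $(b,q)\mapsto(b_1,\ b_1b_2,\ q_1b_2b_1^{-1})$ is an isomorphism of varieties
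$$X_S\cong\text{\bf GL}(1,\Delta)\times R_{L/k}(\mathbb G_m)\times\text{\bf SL}(1,\Delta).$$
The first two factors are open in affine spaces, and (F4) applies to the third.
\end{proof}

\section{\bf $R$-triviality results}
\begin{theorem}\label{two}
For every $\phi\in\Aut(A)$ there are subalgebras $S,S'$ as above and points $\xi\in X_S(k)$, $\xi'\in X_{S'}(k)$ such that
$$\phi=\theta_S(\xi)^{-1}\,\theta_{S'}(\xi').$$
\end{theorem}
\begin{proof}
Choose $S$ containing $\phi(L)$. If $\phi(L)\ne L$, take the subalgebra generated by $L$ and a generator of $\phi(L)$; otherwise any $S$ will do. Let $b\in Y_S(k)$ and $c=b\sigma(b)$ be as in Lemma \ref{sn}. By Proposition \ref{key} there is a point $\xi=(b,q)$ in $X_S(k)$. Put $\psi=\theta_S(\xi)\phi$. For $l\in L$ we have
$$\psi(l)=\chi_c^{-1}\big(b\phi(l)\sigma(b)\big)=\chi_c^{-1}\big(c\rho(l)\big)=\rho(l).$$

Thus $\psi(L)=L$, and the elements of $L$ fixed by $\psi$ are the scalars. By Lemma \ref{fixed}, $\psi$ fixes some $v\notin L$. Hence $\psi$ preserves the subalgebra $S'=(B',\sigma')_+$ generated by $L$ and $v$.

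By Lemma \ref{stab}(1), $\psi$ acts on $S'$ as $a\mapsto pap^{-1}$, where $\gamma=p\sigma'(p)\in k^\times$. In particular $p\in Y_{S'}(k)$, and we may choose $(p,r)\in X_{S'}(k)$. Since $\chi_\gamma$ is the scalar $\gamma$, the automorphism $\theta_{S'}(p,r)$ sends $a\in S'$ to $\gamma^{-1}pa\sigma'(p)=pap^{-1}$. So it agrees with $\psi$ on $S'$. By Lemma \ref{stab}(2), there is a point $(1,r')\in X_{S'}(k)$ with
$$\psi=\theta_{S'}(p,r)\,\theta_{S'}(1,r')=\theta_{S'}(p,r'r).$$
Take $\xi'=(p,r'r)$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be an Albert algebra given by the first Tits construction over a field $k$ of arbitrary characteristic. Then $\bAut(A)$ is $R$-trivial.
\end{theorem}
\begin{proof}
Let $k'/k$ be a field extension. Then $A\otimes_kk'$ is again a first Tits construction, so by (F1) it is split or a division algebra. If it is split, $\bAut(A)(k')$ is generated by its root subgroups, each of which is an affine line through $1$. If it is a division algebra, apply Theorem \ref{two} and Proposition \ref{key} over $k'$. In both cases $\bAut(A)(k')=R\bAut(A)(k')$.
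\end{proof}

\end{document}
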